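\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cases}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\vep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{#1}}\par\nopagebreak\smallskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Degenerate contact angles]{A sharp well-posedness criterion for curvature flows with degenerate contact angle in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
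We study level-set mean curvature flow, its powers $\gamma\ge1$ and more general flows, with a prescribed contact angle $\theta$ that may reach $0$ or $\pi$. For the power flows and $k=\cos\theta$, the problem is well posed if the mean curvature of the wall is smaller than $\tr\sqrt{-k\nabla^2k}$ wherever $|k|=1$. Uniqueness fails if it is larger at a single such point. For graphs over a bounded domain, the same threshold separates global existence from instantaneous blow-up. When the angle is identically zero, we obtain a necessary and sufficient condition for the comparison principle. This answers a question of Kagaya and Liu.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $\Omega\subset\R^{n+1}$, $n\ge1$, be a smooth domain with outward unit normal $\nu$, and let $k\in C^\infty(\pO)$ satisfy $|k|\le1$. Our subject is the problem
\begin{numcases}{}
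u_t=|Du|\,f\big(\dv(Du/|Du|)\big) & in $\Omega\times(0,\infty)$,\label{eq}\\
Du\cdot\nu=k|Du| & on $\pO\times(0,\infty)$,\label{bc}\\
u(\cdot,0)=u_0 & in $\Ob$.\label{ic}
\end{numcases}
Each level set moves with a speed depending on its mean curvature and meets the wall $\pO$ at the angle $\theta=\arccos k$. The model is the power mean curvature flow, $f(s)=|s|^{\gamma-1}s$. If a superlevel set is regarded as a liquid, then $\theta=0$ describes complete wetting \cite{Fi}.

For mean curvature flow with a right angle, well-posedness is due to Sato \cite{Sa} and Giga--Sato \cite{GS}. Barles \cite{Ba} and Ishii--Sato \cite{ISa} treated $|k|<1$; see also \cite{Gi}. For graphs we refer to Huisken \cite{Hu}, Altschuler--Wu \cite{AW1,AW2} and the more recent papers \cite{GLX,CY}. In all of these works the angle stays away from $0$ and $\pi$. The restriction is structural, because \eqref{bc} ceases to be strictly oblique when $|k|=1$.

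Kagaya and Liu \cite[Section 1.1]{KL} asked whether there is still a unique solution when $k=1$. They settled the case of graphs over an interval, reading the boundary condition as in Lasry--Lions \cite{LL}. There a unique continuous solution exists if $\gamma>1$, and none exists if $\gamma=1$.

We study the question for curved walls in every dimension, and for variable angles, with no assumption on the set where $|k|=1$. For linear degenerate equations, the behavior of a characteristic boundary is decided by the sign of the Fichera function \cite{OR}. One might expect the mean curvature of the wall to play this role here. It does so for $k\equiv1$, but in general it must be corrected by a nonlinear function of the second derivatives of $k$.

\subsection{Main results}
Throughout the paper, either $\pO$ is compact, or $\Omega=\omega\times\R$ with $\omega\subset\R^n$ smooth and bounded and $k$ independent of $x_{n+1}$. Let $H=\dv\nu$ be the mean curvature of the wall, which is positive for a ball, and let $\nabla$ denote differentiation on the wall. Put $Z_\pm=\{k=\pm1\}$ and $Z=Z_+\cup Z_-$. On $Z$ the tensor $Q=-k\nabla^2k$ is nonnegative, and we define the \emph{effective curvature}
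\[
\cH=H-\tr\sqrt Q\qquad\text{on }Z.
\]
Our assumptions are the following.
\begin{itemize}
\item[(A1)] $f$ is strictly increasing, and $|f(s')-f(s)|\le C|s'-s|(1+|f(s)|)$ whenever $|s'-s|\le1$.
\item[(A2)] $kf(k\cH)<0$ on $Z$.
\item[(A3)] $u_0\in C(\Ob)$, and the set $\{(x,y):u_0(x)\le\ell_1,\ u_0(y)\ge\ell_2,\ |x-y|\le r\}$ is bounded for all $\ell_1<\ell_2$ and $r>0$.
\end{itemize}
Condition (A1) allows all powers $\gamma\ge1$, with or without a constant driving force. For odd $f$, (A2) reads
\[
H<\tr\sqrt{-k\nabla^2k}\qquad\text{wherever }|k|=1.
\]
Condition (A3) holds for all continuous data in a bounded domain. It also holds for continuous data with a limit at infinity, and for data describing a continuous graph in a cylinder.

\begin{thm}[Well-posedness]\label{thm:main}
Assume (A1)--(A3). Then \eqref{eq}--\eqref{ic} has a unique viscosity solution $u\in C(\Ob\times[0,\infty))$, and every possibly discontinuous solution agrees with $u$ outside $Z$. If $k_j\to k$ uniformly, with $k_j$ as above and $|k_j|<1$, then the corresponding solutions converge to $u$ locally uniformly in $(\Ob\setminus Z)\times[0,\infty)$.
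\end{thm}

The threshold in (A2) is sharp for every $\Omega$, $k$ and $f$. Consider the opposite condition:
\begin{itemize}
\item[(A2')] $kf(k\cH)>0$ at some point of $Z$.
\end{itemize}

\begin{thm}[Nonuniqueness]\label{thm:non}
Assume (A1) and (A2'), and let $u_0=0$. Then there is a continuous subsolution that vanishes at $t=0$ and is positive somewhere in $\Omega\times(0,\infty)$. Moreover, \eqref{eq}--\eqref{ic} has infinitely many, possibly discontinuous, solutions that differ in $\Omega\times(0,\infty)$.
\end{thm}

For example, take a power flow in the unit ball, with $Z=\{x_0\}$ and $\theta=\lambda\dist_{\pO}(\cdot,x_0)$ near $x_0$. Then $\cH=n(1-\lambda)$. The problem is well posed for $\lambda>1$ and ill posed for $\lambda<1$.

In a cylinder, the substitution $u=U(x_1,\dots,x_n,t)-x_{n+1}$ gives
\begin{equation}\label{graph}
\begin{aligned}
U_t&=\sqrt{1+|DU|^2}\,f\Big(\dv\frac{DU}{\sqrt{1+|DU|^2}}\Big)&&\text{in }\omega\times(0,\infty),\\
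DU\cdot\nu&=k\sqrt{1+|DU|^2}&&\text{on }\partial\omega\times(0,\infty).
\end{aligned}
\end{equation}
On $Z_\pm$ the boundary condition is the singular Neumann condition $DU\cdot\nu=\pm\infty$.

\begin{thm}[Existence and blow-up for graphs]\label{thm:graph}
Assume (A1) and let $U_0\in C(\ol\omega)$. Under (A2), problem \eqref{graph} has a unique solution $U\in C(\ol\omega\times[0,\infty))$ with initial value $U_0$. Under (A2'), it has no solution that is bounded on some time interval $[0,T]$, $T>0$.
\end{thm}

If $n\ge2$, every bounded $\omega$ has a boundary point with $H>0$. Hence no power flow with $\gamma\ge1$ and $k\equiv1$ has a bounded graphical solution, in contrast with the one-dimensional result of \cite{KL}. The flat walls of \cite{KL} lie exactly on the threshold. The dependence on $\gamma$ found there shows that the sign of $f(\cH)$ cannot decide existence in the case of equality, and we leave that case open. For $k\equiv1$, however, we can decide the comparison principle completely.

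\begin{thm}[Zero contact angle]\label{thm:zero}
Assume (A1), and let $\pO$ be compact and $k\equiv1$.
\begin{enumerate}
\item[(i)] Suppose that $f(H)\le0$ on $\pO$. Let $u$ be a continuous subsolution and $v$ a continuous supersolution with $u(\cdot,0)\le u_0\le v(\cdot,0)$, where $u_0$ satisfies (A3). Then $u\le v$.
\item[(ii)] If $f(H)>0$ somewhere, this comparison principle fails. Moreover, a continuous solution can exist only if $u_0$ is locally constant on $\{x\in\pO:f(H(x))>0\}$.
\end{enumerate}
\end{thm}

For the power flows, the answer to the question in \cite{KL} is therefore negative in every bounded domain. By Theorem \ref{thm:main}, it is positive outside every strictly mean convex body. For mean curvature flow in the unit ball, even smooth solutions are not unique: $\chi(t+(|x|^2-1)/2n)$ has zero initial value for every smooth nondecreasing $\chi$ that vanishes on $(-\infty,0]$.

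Let us explain the origin of $\cH$. Near a point of $Z_+$ we have $\theta^2\approx x'\cdot Qx'$ in coordinates $x'$ on the wall. A film of thickness $c-\frac12x'\cdot\sqrt Q\,x'$ thus has the correct angle, to leading order, for every small $c$. Its mean curvature is close to $\cH$. If $f(\cH)>0$, such a film can grow out of a dry wall. The trace of a square root enters Melin's inequality \cite{Me} in a similar way. For a planar wall $\cH=H-|\theta'|$, a combination that also occurs, for a different purpose, in the hypothesis of \cite{AW2}.

The main work is to prove that, when these films dry out, two level sets can never meet on $Z$. The usual way to handle a contact angle, which underlies \cite{Ba,ISa}, is to measure distance by a unit ball whose center is shifted by $k\nu$. We add a tangential shift, a regularization of $Q^{-1/2}\nabla k$. With this choice the leading boundary terms combine into a nonnegative quadratic form (Lemma \ref{lem:bdry}). The resulting distance degenerates on $Z$, so it does not yet separate the level sets there. However, (A2) gives a strict gain in the curvature inequality. We use it to enlarge the ball slowly, over a long range of scales, until it is flat enough to be compared with the drying films. To treat nonlinear $f$ we use a geometric version of the regularization in time from \cite{KL}. The proof of Theorem \ref{thm:zero}(i) also uses Soner's inward shift \cite{So}.

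\subsection{Organization of the paper}
Section \ref{sec:def} contains the definitions, and Section \ref{sec:bar} the local barriers. The comparison principle is proved in Section \ref{sec:cp}. Theorems \ref{thm:main}--\ref{thm:graph} are proved in Section \ref{sec:ex}, and Theorem \ref{thm:zero} in Section \ref{sec:zero}.

\section{Definition of viscosity solutions}\label{sec:def}

Let $d$ be the signed distance to $\pO$, positive in $\Omega$. Near the wall we set $\nu=-Dd$ and extend $k$ to be constant along normals. We write
\[
V[\phi]=-\frac{\phi_t}{|D\phi|},\qquad h[\phi]=-\dv\frac{D\phi}{|D\phi|},\qquad B(x,p)=p\cdot\nu(x)+k(x)|p|.
\]
Note that $B\ge0$ on $Z_+$. In the interior we use the viscosity solutions of Ishii--Souganidis \cite{ISo}, called $\mathcal F$-solutions in \cite{Gi}. Admissible tests include all $C^2$ functions with nonzero gradient at the point in question, and functions of $t$ alone.

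\begin{defi}[Viscosity solutions]
An upper semicontinuous $u:\Ob\times[0,\infty)\to\R$ is a \emph{subsolution} if it is a subsolution of \eqref{eq} in the interior and the following holds. If $\phi\in C^2$, $u-\phi$ has a local maximum at a point of $\pO\times(0,\infty)$, and $D\phi\cdot\nu>k|D\phi|$ there, then $\phi_t\le|D\phi|f(\dv(D\phi/|D\phi|))$ at that point.

A function $v$ is a \emph{supersolution} if $-v$ is a subsolution of the \emph{dual problem}, in which $(f,k)$ is replaced by $(\check f,-k)$ with $\check f(s)=-f(-s)$. A locally bounded $u$ is a \emph{solution} of \eqref{eq}--\eqref{ic} if its semicontinuous envelopes $u^*$ and $u_*$ are a sub- and a supersolution and both equal $u_0$ at $t=0$. We call $U$ a solution of \eqref{graph} if $U-x_{n+1}$ is a solution in this sense.
\end{defi}

This is the usual viscosity interpretation of \eqref{bc}. Duality exchanges $Z_+$ and $Z_-$ and preserves $\cH$ and all our assumptions.

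We use three standard facts, whose proofs do not involve strict obliqueness; see \cite{CIL} and \cite[Chapters 2, 4, 5]{Gi}. First, subsolutions are stable under suprema and half-relaxed limits. Second, they are invariant under continuous nondecreasing changes of $u$, and the characteristic function of $\{u\ge\ell\}$ is a subsolution. Third, if the lower envelope of a subsolution is not a supersolution, then the subsolution can be increased by taking, locally, the maximum with a continuous subsolution (Perron's lemma). Also, classical subsolutions are subsolutions, because $p\cdot\nu-k|p|$ is nondecreasing in the direction $\nu$.

The definition places no condition on a subsolution at points of $Z_+$. As in \cite{KL}, its values there must be normalized. Let $\tilde u$ be the upper semicontinuous envelope of the restriction of $u$ to $(\Ob\setminus Z_+)\times[0,\infty)$. If $u$ is a locally bounded subsolution, so is $\tilde u$. We call $u$ \emph{accessible} if $u=\tilde u$. Accessibility of supersolutions is defined by duality.

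It is convenient to work with sets. We write $L_t$ for the time slices of a set $L$, and $L^\circ=L\setminus(Z_+\times[0,\infty))$.

\begin{defi}[Subflows]
A closed set $L\subset\Ob\times[0,\infty)$ is an \emph{$(f,k)$-subflow} if the following hold at each $(y,t)\in L$ with $t>0$.
\begin{itemize}
\item[(S1)] Let $\phi\in C^2$, with $D\phi(y,t)\ne0$, have a local maximum on $L$ at $(y,t)$. If $y\in\Omega$ or $B(y,D\phi)<0$, then $V[\phi]\le f(h[\phi])$ at $(y,t)$.
\item[(S2)] If $y\in\Omega$, then $(y,t)$ is a limit of points of $L$ with times less than $t$.
\end{itemize}
\end{defi}

If $u$ is a subsolution, then $\{u\ge\ell\}$ is an $(f,k)$-subflow, as one sees by testing its characteristic function with $-\phi$ and with $t$. Sublevel sets of supersolutions are $(\check f,-k)$-subflows.

If $L$ is a subflow, so is $\ol{L^\circ}$, since (S1) is void on $Z_+$. So is the truncation $L\cap\{t\le T\}$: make the maximum strict, test $L$ with $\phi-j(t-T)_+^3$, and let $j\to\infty$. Thus (S1) also applies to maxima that are one-sided in time.

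\begin{lem}[Regularization in time]\label{lem:time}
Let $L$ be an $(f,k)$-subflow, $0<\kappa<1$ and $T>0$. Then
\[
L^\kappa=\{(y,t):0\le t\le T,\ y\in L_s\text{ for some }s\in[(1+\kappa)t,\ 3\kappa T+(1-\kappa)t]\}
\]
is an $(f-\kappa|f|,k)$-subflow.
\end{lem}

\begin{proof}
By the truncation argument, we may drop the restriction $t\le T$ and consider $0<t<3T/2$. Let $y\in L_s$ with $s$ in the stated interval. If $y'\in L_{s-\tau}$ with $\tau>0$ small, then $y'\in L^\kappa_{t-\tau}$. This gives (S2).

Let $\phi$ be a test as in (S1) for $L^\kappa$ at $(y,t)$, and write $V=V[\phi]$, $h=h[\phi]$. If $s$ is interior to the interval, then $V=0$, and testing $L$ with the time-independent function $\phi(\cdot,t)$ gives $f(h)\ge0$. If $s$ is the right endpoint, then $y$ stays in $L^\kappa$ at slightly later times, so $V\ge0$. Testing $L$ with $\phi$ after the affine change of time gives $V\le(1-\kappa)f(h)$. At the left endpoint we get in the same way $V\le0$ and $V\le(1+\kappa)f(h)$. In each case $V\le f(h)-\kappa|f(h)|$.
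\end{proof}

\section{Barriers}\label{sec:bar}

\begin{lem}[Comparison with a barrier]\label{lem:barrier}
Let $L$ be an $(f,k)$-subflow and $K=\Ob\cap\ol B_r(x_0)$. Let $\phi$ be continuous on $K\times[t_1,t_2]$ and smooth near its zero set. Suppose that
\begin{enumerate}
\item[(a)] $\phi<0$ on $Z_+$;
\item[(b)] on $\{\phi=0\}$ we have $D\phi\ne0$ and $V[\phi]>f(h[\phi])$, and $B(y,D\phi)<0$ if $y\in\pO$;
\item[(c)] $\phi<0$ at the points of $L$ with $t=t_1$ or $|y-x_0|=r$.
\end{enumerate}
Then $\phi<0$ on $L\cap(K\times[t_1,t_2])$.
\end{lem}

\begin{proof}
We first show that (S2) also holds for $y\in\pO\setminus Z_+$. Otherwise, near $(y,t)$, the truncation of $L$ at time $t$ is contained in $\pO\times\{t\}$. Since $B(y,Dd)=k(y)-1<0$, we may test it with $d-Mt$. This gives $M\le f(H(y))$ for every $M$, which is absurd.

Now suppose that there is a first time at which $\max_{L_t\cap K}\phi\ge0$. By (a), (c) and what we just proved, this maximum is $0$. Then (S1) contradicts (b).
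\end{proof}

Near $x_0\in\pO$ we use coordinates $(y',d(y))$. Here $y'$ is obtained by taking the nearest point of the wall and projecting it orthogonally to the tangent plane, with $x_0'=0$. For $x_0\in Z_+$ we write $Q=Q(x_0)$ and
\[
\psi(y)=d(y)+\tfrac12\,y'\cdot\sqrt Q\,y'.
\]

\begin{lem}[Thin films]\label{lem:film}
Let $x_0\in Z_+$ and $\eta>0$. The following hold for $y\in\pO$ and $p\in\Ob$ in a small ball about $x_0$.
\begin{enumerate}
\item[(i)] If $p\in Z_+$ and $\psi_p^+(y)=d(y)+\frac12(y'-p')\cdot(\sqrt Q+\eta I)(y'-p')$, then $B(y,D\psi_p^+)>0$ for $y\ne p$.
\item[(ii)] There are smooth functions $\psi_p^-$ on the ball, depending smoothly on $p$, with $\psi^-_p(p)=0$ and the following property. If $\psi_p^-(y)\ge0$, then $B(y,D\psi_p^-)<0$, unless $y=p\in Z_+$. In particular $\psi_p^-<0$ on $Z_+\setminus\{p\}$.
\end{enumerate}
Moreover $\psi^-_{x_0}\le\psi-\frac\eta4|y'|^2$ throughout the ball. At $x_0$ we have $|D\psi^\pm_{x_0}|=1$, $h[\psi^+_{x_0}]=\cH-n\eta$ and $h[\psi^-_{x_0}]\le\cH+n\eta$.
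\end{lem}

\begin{proof}
Regard $g=k^{-2}-1\ge0$ as a function of $y'$, so that $D^2g(0)=2Q$. For $\phi=d+w(y')$, the sign of $B(y,D\phi)$ is that of $|\nabla w|^2-g$, and $(1-o(1))|D_{y'}w|\le|\nabla w|\le|D_{y'}w|$ near $x_0$. If $w$ has a critical point at $0$, then $h[\phi]=H-\Delta w$ at $x_0$. Put $\lambda=\eta/2$. For small $p'$ and $z$,
\begin{equation}\label{taylor}
|g(p'+z)-g(p')-Dg(p')\cdot z-z\cdot Qz|\le\tfrac12\lambda^2|z|^2.
\end{equation}
If $p\in Z_+$, then $g$ and $Dg$ vanish at $p'$. Since $|(\sqrt Q+\eta I)z|^2\ge z\cdot Qz+\eta^2|z|^2$, this proves (i).

For (ii), let $J=(Q+\lambda^2I)^{1/2}$, $\beta=\frac12J^{-1}Dg(p')$, $z=y'-p'$, and
\[
\psi_p^-(y)=d(y)-d(p)+\beta\cdot z+\tfrac12z\cdot(J-\eta I)z.
\]
The last assertions of the lemma follow from $\sqrt Q\le J\le\sqrt Q+\lambda I$. Applying \eqref{taylor} with the increment $-J^{-1}\beta$ gives $g(p')\ge|\beta|^2+\frac12\lambda^2|J^{-1}\beta|^2$. Thus $g(p')\ge|\beta|^2$, strictly if $g(p')>0$.

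If $y\in\pO$ and $\psi_p^-(y)\ge0$, then $2(\beta+Jz)\cdot z\ge\eta|z|^2+z\cdot Jz$. Hence
\[
|\beta+(J-\eta I)z|^2\le|\beta+Jz|^2-2\lambda^2|z|^2.
\]
On the other hand, \eqref{taylor} gives $g(y')\ge g(p')-|\beta|^2+|\beta+Jz|^2-\frac32\lambda^2|z|^2$. So $B(y,D\psi^-_p)<0$ unless $z=0$ and $g(p')=0$. In that case $\psi^-_p(y)=-d(p)\ge0$, and $y=p\in Z_+$.
\end{proof}

\begin{lem}[Finite propagation]\label{lem:prop}
Assume (A1) and (A2). For each $r>0$ there is $\delta>0$ such that every $(f,k)$-subflow satisfies
\[
L^\circ_{t_1}\cap B_r(x)=\emptyset\quad\Longrightarrow\quad L^\circ_t\cap B_\delta(x)=\emptyset\quad\text{for }t_1\le t\le t_1+\delta,
\]
for all $x\in\Ob$ and $t_1\ge0$. For a fixed $x\notin Z_+$, (A2) is not needed, and $\delta$ is unaffected by uniformly small changes of $k$.
\end{lem}

\begin{proof}
Let $x\in\pO\setminus Z_+$. Choose $k_0\in(\max\{k(x),0\},1)$ and a small $r_0>0$, and set
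\begin{equation}\label{ball}
\phi(y,t)=r_0-M(t-t_1)-|y-x+k_0r_0\nu(x)|,\qquad M>f(2n/r_0).
\end{equation}
For a short time, $V[\phi]>f(h[\phi])$ on the zero set, and $D\phi\cdot\nu\le-k_0+O(r_0)<-k$ at its points on the wall. Since $\phi(x,t_1)>0$, Lemma \ref{lem:barrier} gives the claim. For $x\in\Omega$ we use a ball centered at $x$.

Let $x\in Z_+$. Choose $\eta$ with $f(\cH(x)+n\eta)<0$, and $r_0<r/2$ so small that $f(h[\psi_p^-])<0$ on $\ol B_{r_0}(x)$ for $p$ near $x$. For small $c>0$, the compact set $\Ob\cap\partial B_{r_0}(x)\cap\{\psi_x^-\ge-c\}$ misses $Z_+$. By the first part, it misses $L_t$ during a time interval whose length is independent of $L$. If $p\notin Z_+$ is near $x$, then $\psi^-_p$ is negative on the rest of the sphere and on $Z_+$. So Lemma \ref{lem:barrier} applies to $\phi=\psi_p^-$. As $\psi_p^-(p)=0$, we get $p\notin L_t$ on that interval.

Uniformity in $x$ is clear away from the wall. Near the wall it follows from compactness, up to translations in the case of a cylinder.
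\end{proof}

We record two consequences. First, $L_t^\circ$ lies within distance $C(1+t)$ of $L_0^\circ$. Second,
\begin{equation}\label{back}
(x,t_0)\in\ol{L^\circ},\ t_0>0\quad\Longrightarrow\quad\dist(x,L_t)\to0\quad\text{as }t\uparrow t_0.
\end{equation}

\section{Comparison principle}\label{sec:cp}

\begin{thm}[Comparison principle]\label{thm:cp}
Assume (A1)--(A3). Let $u$ be an accessible subsolution and $v$ an accessible supersolution with $u(\cdot,0)\le u_0\le v(\cdot,0)$. Then $u\le v$ in $\Ob\times[0,\infty)$.
\end{thm}

\subsection{The test function}
The construction depends on parameters $\Lambda\ge2$, $A\in(0,\frac1{2\Lambda}]$, $\sigma\in(0,A]$ and $A_1\ge0$, which will be chosen in this order. The constants in $O(A)$ and $O(\sigma)$ below depend only on $\Lambda$, $\Omega$, $k$ and $f$.

On the wall near $Z$, put
\[
R=(\sigma^2I-k\nabla^2k)^{1/2},\qquad b=R^{-1}\nabla k.
\]
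Near $Z_+$, Taylor's formula along geodesics gives
$0\le1-k-\nabla k\cdot w+\frac12w\cdot(R^2-\frac12\sigma^2I)w$
for small tangent vectors $w$. With $w=R^{-1}b$ this becomes $|b|^2+\frac12\sigma^2|R^{-1}b|^2\le2(1-k)$. The same argument works near $Z_-$. We multiply $b$ by a cutoff equal to $1$ near $Z$, and so obtain a smooth tangent field on $\pO$ with $|b|^2\le(1-c_\sigma)(1-k^2)$ for some $c_\sigma>0$.

Extend $\xi=k\nu+b$ to be constant along normals, and cut it off away from the wall. Then $|\xi|\le1$ on $\R^{n+1}$, and near the wall
\begin{equation}\label{xi}
c_\sigma(1-k^2)\le1-|\xi|^2\le1-k^2.
\end{equation}
At a point of $Z_+$ we have $Db=-R^{-1}Q=-R+\sigma^2R^{-1}$, and therefore
\begin{equation}\label{Dxi}
\|D\xi-(D\nu-\sqrt Q)\|\le\sigma.
\end{equation}
Here tangential tensors are extended by zero in the normal direction.

Let $\rho$ be smooth, bounded and positive in $\Omega$, with
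\[
\rho=a\,d\quad\text{near the wall},\qquad a=A+A_1(1-k^2).
\]
For $x,y\in\Ob$ and $\vep>0$, write
\[
z=x-y,\quad m=\frac{x+y}2,\quad\zeta=\frac z\vep,\quad P=\zeta-\xi(m),\quad q=D\xi(m)^TP.
\]
Our test function is
\begin{equation}\label{Phi}
\begin{aligned}
\Phi_\vep(x,y)&=\frac\vep2\big(1+\rho(x)+\rho(y)-|P|^2\big)\\
&=\xi(m)\cdot z-\frac{|z|^2}{2\vep}+\frac\vep2\big(1-|\xi(m)|^2+\rho(x)+\rho(y)\big).
\end{aligned}
\end{equation}
Its first derivatives are
\begin{gather}
D_x\Phi_\vep=-P+\tfrac\vep2(q+D\rho(x)),\qquad D_y\Phi_\vep=P+\tfrac\vep2(q+D\rho(y)),\label{grad}\\
\Psi:=\partial_\vep\Phi_\vep=\tfrac12\big(|\zeta|^2+1-|\xi(m)|^2+\rho(x)+\rho(y)\big)\ge0.\notag
\end{gather}
With $e=(v-w)/\vep$ and $\bar v=(v+w)/2$, its second derivative in the direction $(v,w)$ is given by
\begin{equation}\label{hess}
\vep^{-1}D^2\Phi_\vep[v,w]=-|e-D\xi\,\bar v|^2+P\cdot D^2\xi(\bar v,\bar v)+\tfrac12\big(v\cdot D^2\rho(x)v+w\cdot D^2\rho(y)w\big).
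\end{equation}

In what follows we suppress the index of sequences and pass to subsequences freely.

\begin{lem}[Strict boundary inequalities]\label{lem:bdry}
Given $\Lambda$ and $A$, the following holds if $\sigma$ is small and then $A_1$ is large. Consider a sequence with $x\ne y$ in $\Ob$, $0<\vep\le\Lambda$, $\Phi_\vep(x,y)=0$ and $x,y\to x_0$. Assume that $\vep\to0$ or $x_0\in Z$. Suppose that either
\[
y\in\pO\ \text{ and }\ \Gamma=-B(y,D_y\Phi_\vep),\qquad\text{or}\qquad x\in\pO\ \text{ and }\ \Gamma=B(x,-D_x\Phi_\vep).
\]
Then $\Gamma>0$ eventually. If $x_0\in Z$ and $\zeta\to0$, then more precisely, for some $c>0$,
\[
\Gamma\ge c\,\vep s^2,\qquad\rho(x)+\rho(y)=O(s^2),\qquad\text{where }s^2=|\zeta|^2+1-k(m)^2.
\]
\end{lem}

\begin{proof}
For $|\tau|\le\frac12$ let $P_\tau=P-\tau\vep q$ and $\beta(\tau)=B(m+\tau z,P_\tau)$. Then $\beta'=\vep\Theta$, where
\[
\Theta(\tau)=-q\cdot\Big(\nu+k\frac{P_\tau}{|P_\tau|}\Big)+P_\tau\cdot D\nu\,\zeta+|P_\tau|\,Dk\cdot\zeta,
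\]
with $\nu$ and $k$ evaluated at $m+\tau z$. We have $\beta(0)=\zeta\cdot\nu(m)+k(m)(|P|-1)$, and
\begin{equation}\label{mid}
\zeta\cdot\nu(m)=\frac{d(y)-d(x)}\vep+O(\vep^2|\zeta|^3),\qquad0\le|P|-1\le\frac{\rho(x)+\rho(y)}2.
\end{equation}
Eventually $\vep a\le1$. Hence $\beta(0)\le C\vep^2|\zeta|^3$ if $y\in\pO$, and $\beta(0)\ge-C\vep^2|\zeta|^3$ if $x\in\pO$.

In the two cases, \eqref{grad} gives $D_y\Phi_\vep=P_{-1/2}-\frac{\vep a}2\nu(y)$ and $-D_x\Phi_\vep=P_{1/2}+\frac{\vep a}2\nu(x)$, respectively. The derivative of $B(\cdot,p)$ with respect to $p$ in the direction $\nu$ is $1+k\,\nu\cdot p/|p|$. So in both cases
\begin{equation}\label{margin}
\frac\Gamma\vep\ge\frac12\min_\tau\Theta(\tau)+\frac a2\min_{\mathbf n}(1+k\,\mathbf n\cdot\nu)-C\vep|\zeta|^3.
\end{equation}
Here $a,k,\nu$ are taken at the point on the wall, and $\mathbf n$ runs over the directions of $P_{\mp1/2}\mp\lambda\nu$ with $0\le\lambda\le\vep a/2$.

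\smallskip
\emph{Case 1: $x_0\in Z$ and $\zeta\to0$.} The function $\Phi_\vep$ is invariant under $(x,y,k,\xi)\mapsto(y,x,-k,-\xi)$, so we may assume $x_0\in Z_+$. The equation $\Phi_\vep=0$ gives $2k\,\zeta\cdot\nu(m)+\rho(x)+\rho(y)=O(s^2)$. One of the points is on the wall, so \eqref{mid} gives $\rho(x)+\rho(y)\le2A\Lambda|\zeta\cdot\nu(m)|+O(s^3)$. Therefore $\zeta\cdot\nu(m)$ and $\rho(x)+\rho(y)$ are $O(s^2)$.

Let $\hat\zeta$, $\hat b$, $\hat g$, $\hat\vep$ be the limits of $\zeta/s$, $b(m)/s$, $(1-k(m)^2)/s^2$, $\vep$. The vectors $\hat\zeta$ and $\hat b$ are tangent at $x_0$, and
\[
|\hat\zeta|^2+\hat g=1,\qquad|\hat b|^2\le\hat g.
\]
Put $\hat b_\tau=\hat b-\tau\hat\vep R\hat\zeta$. In the limits below, all tensors are evaluated at $x_0$. At $m$ we have $P+\nu=s(\hat\zeta-\hat b)+o(s)$ and $Dk=sR\hat b+o(s)$. Since $b\cdot\nu=0$ implies $Db^T\nu=-D\nu\,b$,
\[
q=(P\cdot\nu)Dk+(kD\nu+Db^T)(P+\nu)+D\nu\,b.
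\]
Using $Db=-R+\sigma^2R^{-1}$ and $\|\sigma^2R^{-1}\|\le\sigma$, we obtain, uniformly in $\tau$,
\begin{align*}
q/s&\to(D\nu-R)\hat\zeta+O(\sigma),\\
\big(P_\tau+\nu(m+\tau z)\big)/s&\to\hat\zeta-\hat b_\tau+O(\sigma),\\
Dk(m+\tau z)/s&\to R\hat b-\tau\hat\vep Q\hat\zeta=R\hat b_\tau+O(\sigma),\\
\big(1-k(m+\tau z)^2\big)/s^2&\to\hat g-|\hat b|^2+|\hat b_\tau|^2+O(\sigma).
\end{align*}
The limiting vectors are tangent, so $|P_\tau|=1+o(s)$. Substituting into $\Theta$, the terms with $D\nu$ cancel and we find
\begin{equation}\label{Theta}
\Theta(\tau)/s^2\to(\hat\zeta-\hat b_\tau)\cdot R\hat\zeta+R\hat b_\tau\cdot\hat\zeta+O(\sigma)=\hat\zeta\cdot R\hat\zeta+O(\sigma)\ge-O(\sigma).
\end{equation}

Next, $2(1+k\,\mathbf n\cdot\nu)\ge1-k^2+|\mathbf n_T|^2$, where $\mathbf n_T$ is the tangential part of $\mathbf n$. The vectors whose directions are $\mathbf n$ have length at most $2$. Thus, with $\tau=\mp\frac12$,
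\[
\liminf\frac{1+k\,\mathbf n\cdot\nu}{s^2}\ge\frac18\big(\hat g-|\hat b|^2+|\hat b_\tau|^2+|\hat\zeta-\hat b_\tau|^2\big)-O(\sigma)\ge c_1-O(\sigma).
\]
Here $c_1>0$ depends only on $\Lambda$ and $k$, because the bracket controls $|\hat\zeta|^2$, then $|\hat b|^2$, and then $\hat g$. For $\sigma$ small relative to $A$, \eqref{margin} gives $\Gamma\ge c\,\vep s^2$.

\smallskip
In all remaining cases $\vep\to0$, and $|P|\to1$.

\smallskip
\emph{Case 2: $\zeta\cdot\nu(m)$ has a nonzero limit.} By \eqref{grad} and \eqref{mid}, $\Gamma$ tends to the absolute value of this limit.

\smallskip
\emph{Case 3: $\zeta\cdot\nu(m)\to0$.} If $x_0\in Z$, then $|P|\to1$ forces $\zeta\to0$, which is Case 1. So let $x_0\notin Z$. In the limit $|P|=1$ and $P\cdot\nu=-k$, and \eqref{margin} gives
\[
\liminf2\Gamma/\vep\ge\Theta_0(x_0,P)+a(1-k^2).
\]
Here $\Theta_0$ is the expression $\Theta$ with $\vep=0$, $m=x_0$ and $\zeta=P+\xi(x_0)$. For any such pair $(x_0,P)$, the vector $\zeta$ is tangent and $|\zeta|^2\le4(1-k^2)$. The computation \eqref{Theta} therefore applies, with $\hat\vep=0$, to sequences of pairs whose base points approach $Z$. For small $\sigma$, it shows that $\Theta_0>-A(1-k^2)$ on $\mathcal N\setminus Z$ for some neighborhood $\mathcal N$ of $Z$. Outside $\mathcal N$, $\Theta_0$ is bounded and $1-k^2$ has a positive lower bound. Since $\Theta_0$ does not depend on $A_1$, a large $A_1$ makes $\Theta_0+a(1-k^2)$ positive on all of $\pO\setminus Z$.
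\end{proof}

For $\kappa\in(0,1)$ we write $f_\pm=f\pm\kappa|f|$. Both functions are increasing.

\begin{lem}[Two-point inequalities]\label{lem:two}
Let $L$ be an $(f_-,k)$-subflow and $G$ an $(\check f-\kappa|\check f|,-k)$-subflow. Let a smooth $\phi(x,y,t)$ have a local maximum on $\{x\in G_t,\ y\in L_t\}$ at a point with $t>0$, where $N_x=D_x\phi$ and $N_y=D_y\phi$ are nonzero. Assume that $B(y,N_y)<0$ if $y\in\pO$, and that $B(x,-N_x)>0$ if $x\in\pO$. Then there are $h_1,h_2\in\R$ such that
\begin{gather}
-\phi_t\le|N_y|f_-(h_1)-|N_x|f_+(h_2),\label{two1}\\
\alpha^2h_2-h_1\ge\sum_{i=1}^nD^2\phi\big[\alpha|N_x|^{-1/2}e_i',\ |N_y|^{-1/2}e_i\big]\label{two2}
\end{gather}
for all $\alpha\in[\frac12,1]$ and all orthonormal bases $(e_i')$ of $N_x^\perp$ and $(e_i)$ of $N_y^\perp$.
\end{lem}

\begin{proof}
Make the maximum strict by subtracting a quartic. Then $\phi(x,y,t)-j(t-t')^2$ has local maxima over $(x,t)\in G$, $(y,t')\in L$ that converge to the given point. Apply \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact sets $G$ and $L$. We obtain limiting superjets with spatial parts $(-N_x,X)$ and $(-N_y,Y)$. Their time components add up to $-\phi_t$, and $\operatorname{diag}(X,Y)\le-D^2\phi+O(1/j)$.

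Put $h_1=\tr(Y|_{N_y^\perp})/|N_y|$ and $h_2=-\tr(X|_{N_x^\perp})/|N_x|$. The boundary inequalities are open conditions, so (S1) applies to both jets. Adding the two inequalities gives \eqref{two1}. The matrix inequality gives \eqref{two2} up to $O(1/j)$. It also bounds $h_1$ from above and $h_2$ from below. For a large constant $M$, both conclusions remain true after we replace $h_1$ by $\max\{h_1,-M\}$ and $h_2$ by $\min\{h_2,M\}$. Now let $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cp}}\mbox{}

\step{Step 1. Reduction to subflows and choice of parameters}
Suppose that $v(\bar x,\bar t)<\ell_1<\ell_2<u(\bar x,\bar t)$, and fix $T>\bar t$. Apply Lemma \ref{lem:time} to $\{u\ge\ell_2\}$, remove the points over $Z_+$, and call the closure $L$. Define $G$ dually from $\{v\le\ell_1\}$. These are subflows as in Lemma \ref{lem:two}, and \eqref{back} holds at all their points with $t>0$. By accessibility, both contain $(\bar x,\bar t/(1+\kappa))$.

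By Lemma \ref{lem:prop} and (A3), the triples $(x,y,t)$ with $x\in G_t$, $y\in L_t$ and $|x-y|\le1$ form a compact set, which is bounded independently of $\kappa$. Only these triples are considered below. Since $\{u\ge\ell_2\}$ and $\{v\le\ell_1\}$ are closed and disjoint at $t=0$, we can fix $\kappa$ so small that $L_0\cap G_0=\emptyset$. Let $t_0\in(0,T)$ be the first time at which $L$ and $G$ meet.

By (A2) we can choose $\eta\in(0,1)$ and $c_0>0$ such that
\begin{equation}\label{eta}
f(\cH+n\eta)\le-c_0,\qquad-f(\cH-n\eta)<-(1+\kappa)f(\cH+n\eta)\qquad\text{on }Z_+,
\end{equation}
and the same holds for $\check f$ on $Z_-$. Let $\Lambda=100/\eta$. We choose $A$ in Step 2. Then we take $\sigma\le\eta/100$ and $A_1$ as in Lemma \ref{lem:bdry}.

\step{Step 2. The curvature inequality near $Z$}
We claim that, for small $A$, there is no sequence with the following properties:
\begin{itemize}
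\item $x,y\to x_0\in Z$, $\zeta\to0$ and $0<\vep\le\Lambda$;
\item \eqref{two1} and \eqref{two2} hold at $(x,y)$ for a function $\phi$ with $\phi_t\le0$;
\item $D\phi=D\Phi_\vep+o(\vep)$, and $D^2\phi=D^2\Phi_\vep+o(\vep)$ on $N_x^\perp\times N_y^\perp$.
\end{itemize}
By duality assume $x_0\in Z_+$. Then $P\to-\xi(x_0)=-\nu(x_0)$. Since $|\xi|^2$ is maximal at $x_0$, we have $q\to0$, and the quadratic form $P\cdot D^2\xi(\bar v,\bar v)-|D\xi\,\bar v|^2$ has a nonnegative limit. Also $D\rho\to-A\nu$ and $D^2\rho\to AD^2d$.

Thus eventually $|N_x+N_y|\le2A\vep$ and $\frac12\le|N_x|,|N_y|\le2$. We may take bases with $e_i'-e_i=O(A)\vep$, and the $e_i$ tend to a tangent basis at $x_0$.

Use \eqref{two2} with $\alpha=1-\vep\mu$, where $0\le\mu\le\frac1{2\Lambda}$. In \eqref{hess} we then have $e=-\mu e_i+O(A)$ and $\bar v=(1-\frac{\vep\mu}2)e_i+O(A)$. By \eqref{Dxi}, $\sum e_i\cdot D\xi\,e_i\to\cH+O(\sigma)$, where $\cH=\cH(x_0)$. Since $\alpha^2-1=-\vep\mu(2-\vep\mu)$, we arrive at
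\begin{equation}\label{gain}
(1-\vep\mu)^2(h_2-\cH)\ge h_1-\cH-\vep\big(n\mu^2+O(A)\big).
\end{equation}

Suppose that $h_1\le\cH+n\eta$, so that $|f(h_1)|\ge c_0$. With $\mu=0$ we get $h_2\ge h_1-O(A)$. Then \eqref{two1} and (A1) give
\[
0\le O(A)(1+|f(h_1)|)-\tfrac\kappa2|f(h_1)|,
\]
which is false for small $A$.

Suppose that $h_1>\cH+n\eta$. Take $\mu=\frac1{2\Lambda}<\frac\eta2$. If $h_2\le h_1$, then \eqref{gain} gives $n\eta\mu\le n\mu^2+O(A)$, which is false for small $A$. So $h_2>h_1$, and \eqref{two1} gives
\[
0<|N_y|f_-(h_1)-|N_x|f(h_1)\le\big(2A\Lambda-\tfrac\kappa2\big)|f(h_1)|.
\]
This is also false for small $A$, and the claim is proved.

\step{Step 3. Separation with a small radius}
We show that there are $M>0$ and $\vep_0\in(0,1]$ such that, with $\vep(t)=\vep_0e^{-Mt}$,
\begin{equation}\label{sep1}
\Phi_{\vep(t)}(x,y)<0\qquad\text{for }x\in G_t,\ y\in L_t,\ t<t_0.
\end{equation}
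Suppose that this fails for $M=j$ and $\vep_0=1/j$, at a time $T_j<t_0$, for every $j$. Note that $\Phi_\vep\ge0$ implies $|z|\le C\vep$, and that $|z|$ has a positive lower bound for $t\le T_j$. So there is a smallest $\lambda\in(0,1/j]$ for which $\phi=\Phi_{\lambda e^{-jt}}$ has maximum $0$ over the triples with $t\le T_j$. For large $j$, a maximum point has $t>0$ and $0<|z|<1$. There $\vep=\lambda e^{-jt}\to0$, so Lemmas \ref{lem:bdry} and \ref{lem:two} apply.

By \eqref{grad}, $|N_x+N_y|\le C\vep$ and $\frac12\le|N_x|,|N_y|\le C$. Take $\alpha=1$ and $e_i'-e_i=O(\vep)$. Then \eqref{hess} and \eqref{two2} give $h_2\ge h_1-C\vep$. By \eqref{two1} and (A1), for small $\vep$,
\begin{equation}\label{crude}
-\phi_t\le C\vep(1+|f(h_1)|)-\tfrac\kappa2|f(h_1)|\le C\vep,
\end{equation}
where $C$ is independent of $j$. Since $-\phi_t=j\vep\Psi$, we get $\Psi\to0$. Thus $\zeta\to0$, and $x,y$ converge to a point of $Z$. This contradicts Step 2.

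\step{Step 4. Enlarging the radius near $Z$}
Let $S(x,y)=|z|^2+1-|\xi(m)|^2+\rho(x)+\rho(y)$. We show that for some $S_0>0$,
\begin{equation}\label{sep2}
\xi(m)\cdot z<|z|^2/\Lambda\qquad\text{for }x\in G_t,\ y\in L_t,\ t<t_0,\ S(x,y)\le S_0.
\end{equation}
Choose smooth functions $E_j:[0,\infty)\to[0,\Lambda/2]$, equal to $\Lambda/2$ near $0$ and to $0$ on $[1/j,\infty)$, with
\[
|SE_j'(S)|+|S^2E_j''(S)|\le1/j.
\]
Slowly varying functions of $\log S$ have these properties. For $\lambda\in[0,1]$, let $\phi$ be $\Phi_\vep$ with the variable radius $\vep=\vep(t)+\lambda E_j(S)\in[\vep(T),\Lambda]$. If, for some $j$ and $\lambda=1$, we have $\phi<0$ on all triples with $t<t_0$, then \eqref{sep2} follows from \eqref{Phi}.

Otherwise, for every $j$, we increase $\lambda$ from $0$ and use \eqref{sep1} to obtain a zero maximum of $\phi$ on some interval $[0,T_j]$, $T_j<t_0$. At a maximum point $0<S\le1/j$. Hence $t>0$ for large $j$, $\zeta\to0$, and $x,y\to x_0\in Z$. Since $\vep$ is now bounded below, $\Psi=O(S)$ and $\partial_\vep\Psi=O(S)$.

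By \eqref{xi} and \eqref{grad}, the gradients of $\Phi_\vep$, $S$ and $\Psi$, in $x$ and in $y$, have bounded normal components and tangential components of size $O(\sqrt S)$. Here $\Phi_\vep$ and $\Psi$ are differentiated at fixed $\vep$. Therefore
\[
D\phi-D\Phi_\vep=\lambda\Psi E_j'\,DS
\]
has normal components $o(1)$ and tangential components $o(\sqrt S)$.

We check the boundary inequalities. If $x$ or $y$ is on the wall, then $S=O(s^2)$ by Lemma \ref{lem:bdry}. Along the segment between the old and the new argument of $B$, the vector $D_pB=\nu+kp/|p|$ has normal component $O(s^2)$ and tangential component $O(s)$. So $B$ changes by $o(s^2)$, while $\Gamma\ge c\,\vep(T)s^2$. Thus Lemma \ref{lem:two} applies to $\phi$.

A unit vector orthogonal to $N_x$ or $N_y$ has normal component $O(\sqrt S)$. Hence $DS$ and $D\Psi$ are $O(\sqrt S)$ on $N_x^\perp\times N_y^\perp$. On this space,
\[
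D^2\phi-D^2\Phi_\vep=2\lambda E_j'\,D\Psi\,DS+\lambda^2\partial_\vep\Psi\,(E_j'DS)^2+\lambda\Psi\big(E_j''(DS)^2+E_j'D^2S\big)=O(1/j).
\]
Since $\phi_t\le0$, this contradicts Step 2. So \eqref{sep2} holds.

\step{Step 5. Exclusion of the first contact}
Let $x_0\in L_{t_0}\cap G_{t_0}$. By \eqref{back} and \eqref{sep1}, $\Phi_{\vep(t_0)}(x_0,x_0)\le0$. This forces $x_0\in Z$, and by duality we assume $x_0\in Z_+$.

By \eqref{Dxi}, $|\xi(m)+D\psi(m)|\le(\sigma+o(1))|m-x_0|$. Also $\psi(y)-\psi(x)=-D\psi(m)\cdot z+O(|z|^3)$. With \eqref{sep2} and our choice of $\Lambda$ and $\sigma$, this gives
\begin{equation}\label{sep3}
\psi(y)-\psi(x)\le\frac\eta{20}\big(|x-x_0|^2+|y-x_0|^2\big)
\end{equation}
for $x\in G_t$ and $y\in L_t$ near $x_0$, and $t<t_0$. By \eqref{back} it holds for $t=t_0$ as well.

Take $x=x_0$ in \eqref{sep3} and use $d\le\psi$. We find $\psi(y)\le\frac\eta5|y'|^2$ for $y\in L_{t_0}$ near $x_0$, and hence
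\begin{equation}\label{lateral}
\psi^-_{x_0}<0\quad\text{on }L_{t_0}\setminus\{x_0\},\text{ near }x_0.
\end{equation}
By \eqref{eta} there are $\mu_1,\mu_2>0$ and $\vartheta\in(0,\frac12)$ with
\[
-f(\cH-n\eta)<\mu_1,\qquad\mu_2<-f_-(\cH+n\eta),\qquad(1+\vartheta)\mu_1<(1-\vartheta)\mu_2.
\]
Let $K=\Ob\cap\ol B_r(x_0)$ with $r$ small, and then let $t_1<t_0$ be close to $t_0$. We claim that there are $x\in G_{t_1}\cap K$ and $y\in L_{t_1}\cap K$ with
\begin{equation}\label{points}
\psi^+_{x_0}(x)\le\mu_1(t_0-t_1),\qquad\psi^-_{x_0}(y)\ge\mu_2(t_0-t_1).
\end{equation}

If there is no such $x$, consider $c+\mu_1(t_0-t)-\psi^+_{x_0}$ with $c>0$ small. By Lemma \ref{lem:film}(i) and the choice of $\mu_1$, it satisfies the hypotheses of Lemma \ref{lem:barrier} for the $(\check f,-k)$-subflow $G$ on $[t_1,t_0]$. But it is positive at $(x_0,t_0)\in G$.

If there is no such $y$, take $(p,t_2)\in L^\circ$ close to $(x_0,t_0)$ and consider $\psi_p^--\mu_2(t_2-t)$ on $[t_1,t_2]$. By Lemma \ref{lem:film}(ii) and the choice of $\mu_2$, it satisfies (a) and (b) of Lemma \ref{lem:barrier} for the $(f_-,k)$-subflow $L$. It satisfies (c) by \eqref{lateral} and the closedness of $L$. But it vanishes at $(p,t_2)$. This proves the claim.

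From \eqref{points} we get
\[
(1-\vartheta)\big(\psi(y)-\tfrac\eta4|y'|^2\big)>(1+\vartheta)\big(\psi(x)+\tfrac\eta2|x'|^2\big).
\]
Since $\psi\ge d$ and $r$ is small, it follows that
\[
\psi(y)-\psi(x)>\vartheta\big(d(x)+d(y)\big)+\frac\eta8\big(|x'|^2+|y'|^2\big)\ge\frac\eta{16}\big(|x-x_0|^2+|y-x_0|^2\big).
\]
This contradicts \eqref{sep3}, and Theorem \ref{thm:cp} is proved.\qed

\section{Existence of solutions}\label{sec:ex}

\subsection{Existence under (A2)}
Lemma \ref{lem:prop}, applied to superlevel sets with $t_1=0$, shows that for every bounded subsolution $w$,
\begin{equation}\label{init}
w(\cdot,0)\le u_0\ \text{ on }\Ob\setminus Z_+\quad\Longrightarrow\quad\tilde w(\cdot,0)\le u_0\ \text{ on }\Ob.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $u_0$ is bounded. Let $\mathcal S$ be the family of accessible subsolutions $w$ with $w(\cdot,0)\le u_0$. It contains the constant $\inf u_0$. By Lemma \ref{lem:prop}, its members do not exceed $\sup u_0$. The function $W=(\sup\mathcal S)^*$ is a subsolution. Since $\delta$ in Lemma \ref{lem:prop} does not depend on the subflow, $W(\cdot,0)\le u_0$ outside $Z_+$. By \eqref{init}, $u=\tilde W$ belongs to $\mathcal S$, and it is the largest member. The modification in Perron's lemma preserves accessibility, so $u_*$ is a supersolution.

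Let $x\notin Z_-$ and $\inf u_0<\ell<u_0(x)$. Let $\phi$ be the function \eqref{ball} for the dual problem, with $t_1=0$ and $r_0$ so small that $u_0>\ell$ on $\{\phi\ge0\}$. Near its zero set and for a short time, $\phi$ is a classical subsolution of \eqref{eq}--\eqref{bc}. Let $\chi$ be continuous and nondecreasing, equal to $\inf u_0$ on $(-\infty,0]$ and to $\ell$ on $[c,\infty)$, with $c>0$ small. For large $C$, the function $\max\{\chi(\phi)-Ct,\ \inf u_0\}$ belongs to $\mathcal S$. Hence $u_*(\cdot,0)\ge u_0$ outside $Z_-$.

Let $v$ be the accessible supersolution obtained from $u_*$. By the dual of \eqref{init}, $v(\cdot,0)\ge u_0$. Theorem \ref{thm:cp} gives $u\le v$. Conversely, $v\le u$ outside $Z_-$, and hence everywhere by semicontinuity. So $u=v$ is a continuous solution.

For unbounded $u_0$, solve the problem with the datum $\arctan u_0$. By finite propagation, the solution at $(x,t)$ lies between the extreme values of this datum on $\Ob\cap\ol B_{C(1+t)}(x)$. Its tangent is the required solution.

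If $w$ is any solution, compare $u$ with the accessible functions obtained from $w^*$ and $w_*$. Theorem \ref{thm:cp} gives $w=u$ outside $Z$, and everywhere if $w$ is continuous.

Finally, let $u_j$ be the solutions for $k_j$. We may assume that $u_0$ is bounded. The half-relaxed limits $\ol u$ and $\underline u$ are a sub- and a supersolution for $k$. By the last assertion of Lemma \ref{lem:prop}, $\ol u(\cdot,0)\le u_0$ outside $Z_+$ and $\underline u(\cdot,0)\ge u_0$ outside $Z_-$. Then \eqref{init} and Theorem \ref{thm:cp} give $\ol u\le u\le\underline u$ outside $Z$, which is the asserted convergence.
\end{proof}

\subsection{Nonuniqueness and nonexistence under (A2')}
By duality, we assume in this subsection that $f(\cH(x_0))>0$ at some $x_0\in Z_+$. By Lemma \ref{lem:film}, we can fix $\eta,r,\mu>0$ such that
\begin{equation}\label{grow}
f(h[\psi_p^+])\ge2\mu,\qquad|D\psi_p^+|\ge\tfrac12\qquad\text{on }K=\Ob\cap\ol B_r(x_0)
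\end{equation}
for all $p\in Z_+\cap B_r(x_0)$.

\begin{proof}[Proof of Theorem \ref{thm:non}]
Let $c(t)=c_1(1-e^{-t})$ with $0<c_1\le\mu$. By \eqref{grow} and Lemma \ref{lem:film}(i), $c(t)-\psi^+_{x_0}$ is a classical subsolution on $K$. For small $c_1$ it is negative on $K\cap\partial B_r(x_0)$. Its positive part $w$, extended by zero, is then a continuous subsolution. It vanishes at $t=0$ and is positive near $x_0$ for $t>0$.

The function $c(t)$ is a supersolution, and $w\le c(t)$. Perron's method gives a solution $u$ with $w\le u\le c(t)$. As $0<\sup_{\Omega\times(0,\infty)}u\le c_1$, letting $c_1\to0$ produces infinitely many solutions.
\end{proof}

\begin{prop}[Instantaneous wetting]\label{prop:wet}
Let $v$ be a supersolution, $0\le t_1<t_2$, and let $p:[t_1,t_2]\to Z_+\cap B_{r/2}(x_0)$ be any smooth path. Then $v(p(t_2),t_2)\ge v(p(t_1),t_1)$.
\end{prop}

\begin{proof}
Let $\ell<v(p(t_1),t_1)$, $G=\{v\le\ell\}$ and $\phi=c-\psi^+_{p(t)}$ with $c>0$. The set $\{\phi\ge0\}$ lies within $O(\sqrt c)$ of $p(t)$. On it $V[\phi]=O(\sqrt c)$, whereas $\check f(h[\phi])\le-2\mu$ by \eqref{grow}. The boundary inequality is Lemma \ref{lem:film}(i). So for small $c$, Lemma \ref{lem:barrier} applies to $G$ and gives $(p(t_2),t_2)\notin G$.
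\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Under (A2), let $u$ be the solution with $u_0=U_0-x_{n+1}$. By uniqueness, $u(x+\lambda e_{n+1},t)+\lambda=u(x,t)$ for all $\lambda\in\R$. So $u=U-x_{n+1}$ with $U$ continuous.

Under (A2'), the set $Z_+$ contains the vertical line through $x_0$. Suppose that $U$ is a solution bounded on $[0,T]$, and let $v=U_*-x_{n+1}$. By translation invariance, we can apply Proposition \ref{prop:wet} repeatedly along this line. For $0<t<T$ and every $\lambda$ we get
\[
v(x_0,t)-\lambda=v(x_0+\lambda e_{n+1},t)\ge v(x_0,0),
\]
which is impossible.
\end{proof}

\section{Zero contact angle}\label{sec:zero}

In this section $\pO$ is compact and $k\equiv1$, so that $\cH=H$.

\begin{lem}[Removal of the boundary alternative]\label{lem:remove}
Assume that $f(H)\le0$ on $\pO$. If $G$ is an $(\check f,-1)$-subflow, then the inequality in (S1) holds for all tests with nonzero gradient, including those at the wall.
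\end{lem}

\begin{proof}
The only tests not covered by (S1) are those at a point $(x_0,t_0)$ of the wall where the gradient is a positive multiple of $\nu$. Suppose that such a test violates the inequality. Write its level set as a graph over the wall and use Taylor's formula. We obtain $\tau\in\R$ and a symmetric matrix $X$ with $\tau<f(H(x_0)+\tr X)$, such that
\[
\phi=\tau(t-t_0)+\tfrac12x'\cdot Xx'-d(x)
\]
has a strict local maximum $0$ on $G\cap\{t\le t_0\}$ at $(x_0,t_0)$. In particular $V[\phi]>\check f(h[\phi])$ near this point.

Suppose that $Xe=\lambda e$ with $\lambda>0$ and $|e|=1$. For small $c>0$, the function $\phi+c\,e\cdot x'$ has a nonnegative local maximum on $G\cap\{t\le t_0\}$ near $(x_0,t_0)$. At the maximum point $e\cdot x'\ge0$, so $Xx'+ce\ne0$. The gradient is therefore not normal to the wall, and (S1) gives a contradiction.

Otherwise $X\le0$, and so $\tau<f(H(x_0))\le0$. At points of the wall with $\phi+c=0$ and $t\le t_0$, we then have $x'\cdot Xx'<0$. Again the gradient is not normal. For small $c>0$, Lemma \ref{lem:barrier} applies to $\phi+c$ in a small backward neighborhood of $(x_0,t_0)$. It gives $c<0$, a contradiction.
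\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
(i) Let $\xi$ now be a smooth compactly supported field equal to $2\nu$ on the wall. With the notation of Section \ref{sec:cp}, set
\[
\phi(x,y,t)=\frac\vep2\big(1-Mt-|\zeta-\xi(m)|^2\big),\qquad0\le t\le T=\frac1{2M}.
\]
Given $\ell_1<\ell_2$, let $L$ and $G$ be obtained from $\{u\ge\ell_2\}$ and $\{v\le\ell_1\}$ by Lemma \ref{lem:time}. The proof of that lemma shows that $G$ keeps the property in Lemma \ref{lem:remove}. Finite propagation holds away from the compact wall, so by (A3) the triples with $|x-y|\le1$ form a compact set. For small $\kappa$, and then small $\vep$, we have $\phi<0$ on these triples at $t=0$.

If $\phi\ge0$, then $y\in\Omega$. Indeed, $y\in\pO$ would give $\zeta\cdot\nu(y)\ge1-O(\vep)$, and hence $x\notin\Ob$.

Suppose that there is a first time at which $\max\phi\ge0$. Property \eqref{back} holds for $L$ in $\Omega$, and for $G$ everywhere since $Z_-=\emptyset$. So the maximum is $0$, and $|P|^2\ge\frac12$ there. Lemma \ref{lem:two} applies, because no boundary inequality is needed at $x$. The computation leading to \eqref{crude} gives $M\vep/2\le C\vep$ for small $\vep$, where $C$ depends only on $n$, $\xi$ and $f$. Fixing $M>2C$, we conclude that $\phi<0$ on all triples.

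Suppose that $v(x,t)\le\ell_1$ and $u(x,t)>\ell_2$ with $t\le T$. For small $\vep$, the point $y=x-\vep\xi(x)$ lies in $\Omega$, and $u(y,t)\ge\ell_2$ by continuity. But $\phi(x,y,t/(1+\kappa))>0$, a contradiction. Thus $u\le v$ on $[0,T]$. Since $T$ does not depend on $u$ and $v$, repeating the argument gives $u\le v$ for all time.

(ii) The comparison principle fails by Theorem \ref{thm:non}. Let $u$ be a continuous solution and $f(H(x_0))>0$. Any two points $p_1,p_2\in\pO$ near $x_0$ can be joined by a path in $Z_+=\pO$ in any positive time. Proposition \ref{prop:wet} gives $u(p_2,t)\ge u_0(p_1)$ for all $t>0$. Letting $t\to0$ and exchanging the points, we get $u_0(p_1)=u_0(p_2)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW1} S. J. Altschuler and L.-F. Wu, Convergence to translating solutions for a class of quasilinear parabolic boundary problems, \emph{Math. Ann.} 295 (1993), 761--765.
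\bibitem{AW2} S. J. Altschuler and L.-F. Wu, Translating surfaces of the non-parametric mean curvature flow with prescribed contact angle, \emph{Calc. Var. Partial Differential Equations} 2 (1994), 101--111.
\bibitem{Ba} G. Barles, Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications, \emph{J. Differential Equations} 154 (1999), 191--224.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.
\bibitem{CY} C. Cui and N. K. Yip, Anisotropic mean curvature flow with contact angle and Neumann boundary conditions in arbitrary dimensions, arXiv:2510.22146.
\bibitem{Fi} R. Finn, \emph{Equilibrium Capillary Surfaces}, Springer, 1986.
\bibitem{GLX} Z. Gao, B. Lou and J. Xu, A mean curvature flow with prescribed contact angles in a high dimensional cylinder, arXiv:2210.16475.
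\bibitem{Gi} Y. Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.
\bibitem{GS} Y. Giga and M.-H. Sato, Neumann problem for singular degenerate parabolic equations, \emph{Differential Integral Equations} 6 (1993), 1217--1230.
\bibitem{Hu} G. Huisken, Non-parametric mean curvature evolution with boundary conditions, \emph{J. Differential Equations} 77 (1989), 369--378.
\bibitem{ISa} H. Ishii and M.-H. Sato, Nonlinear oblique derivative problems for singular degenerate parabolic equations on a general domain, \emph{Nonlinear Anal.} 57 (2004), 1077--1098.
\bibitem{ISo} H. Ishii and P. E. Souganidis, Generalized motion of noncompact hypersurfaces with velocity having arbitrary growth on the curvature tensor, \emph{Tohoku Math. J.} 47 (1995), 227--250.
\bibitem{KL} T. Kagaya and Q. Liu, Singular Neumann boundary problems for a class of fully nonlinear parabolic equations in one dimension, arXiv:2010.02532.
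\bibitem{LL} J.-M. Lasry and P.-L. Lions, Nonlinear elliptic equations with singular boundary conditions and stochastic control with state constraints, \emph{Math. Ann.} 283 (1989), 583--630.
\bibitem{Me} A. Melin, Lower bounds for pseudo-differential operators, \emph{Ark. Mat.} 9 (1971), 117--140.
\bibitem{OR} O. A. Oleinik and E. V. Radkevich, \emph{Second Order Equations with Nonnegative Characteristic Form}, Plenum Press, 1973.
\bibitem{Sa} M.-H. Sato, Interface evolution with Neumann boundary condition, \emph{Adv. Math. Sci. Appl.} 4 (1994), 249--264.
\bibitem{So} H. M. Soner, Optimal control with state-space constraint I, \emph{SIAM J. Control Optim.} 24 (1986), 552--561.
\end{thebibliography}

\end{document}
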